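\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\rk}{\operatorname{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\pos}[1]{[#1]_{+}}

\title{Minimal Cubature Formulas of Fixed Strength\\ on Complex Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_t(r,n)$ be the least number of nodes in a cubature formula with real weights that integrates all polynomials of degree at most $t$ over the Grassmannian of $r$-planes in $\C^n$. We determine the growth exponent of $N_t(r,n)$ for every fixed $t\ge2$, uniformly in $1\le r\le n/2$. For even $t$, the absolute bound gives the correct order $n^t$. For odd $t$ and $r<n/2$, it is too small by a power of $n$:
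\[
N_t(r,n)=n^{o(1)}\max\Bigl\{\frac{n^t}{r},\ n^{\,t-1+\frac1{4(t-2)}}\Bigr\}.
\]
At $r=n/2$ the order drops to $n^{t-1}$. The lower bounds apply to all Grassmannian designs, while the matching constructions may use negative weights. We also determine the exponents for the Hilbert--Schmidt and induced measures on density matrices. The main tool is a sharp inequality for odd polygons with gaps at their vertices, which yields the exact tradeoff between the length of a decomposition of an odd matrix trace and the ranks of its coefficient matrices. In particular, $n\times n$ matrices can be multiplied with $n^{9/4+o(1)}$ products whose coefficient matrices have rank at most $n^{3/4}$, and the exponent $3/4$ is optimal.
\end{abstract}

\noindent\textbf{Keywords:} Cubature formula, Grassmannian design, Mixed-state design, Tensor rank, Asymptotic spectrum, Ptolemy inequality

\section{Introduction}

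\subsection{Motivation and background}

A cubature formula replaces an integral by a finite weighted sum that is exact on polynomials of bounded degree. Identify the complex Grassmannian with
\[
\Gr(r,n)=\{P\in\C^{n\times n}:\ P=P^*=P^2,\ \tr P=r\},
\]
let $\mu$ be its unitarily invariant probability measure, and let $\Pol_t$ be the space of complex polynomials of degree at most $t$ in the $n^2$ matrix entries. A \emph{cubature formula of strength $t$} consists of nodes $P_1,\dots,P_N\in\Gr(r,n)$ and real weights $w_1,\dots,w_N$ such that
\begin{equation}\label{eq:cubature}
\sum_{j=1}^N w_jf(P_j)=\int f\,d\mu\qquad(f\in\Pol_t).
\end{equation}
It is a \emph{weighted $t$-design} when the weights are positive and a \emph{$t$-design} when they are equal. Write $N_t(r,n)$ for the least $N$ in~\eqref{eq:cubature}. The map $P\mapsto I-P$ lets us assume $r\le n/2$.

Grassmannian designs extend the spherical designs of Delsarte, Goethals, and Seidel~\cite{dgs}. They were introduced over the reals by Bachoc, Coulangeon, and Nebe~\cite{bcn}, with lower bounds by Bachoc, Bannai, and Coulangeon~\cite{bbc}, and over $\C$ by Roy~\cite{roy}; see~\cite{begp} for applications. Roy's absolute bound says that a $t$-design has at least $\dim\Pol_{\lfloor t/2\rfloor}|_{\Gr(r,n)}$ points. In the other direction, a convexity argument gives a weighted design with at most $\dim\Pol_t|_{\Gr(r,n)}$ points~\cite{hp}. For fixed $t$, these two estimates have orders
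\[
n^{2\lfloor t/2\rfloor}\qquad\text{and}\qquad n^{2t}.
\]
Better lower bounds at odd strength are known in two boundary cases: the order $n^t$ for projective space, $r=1$~\cite{bh}, and the bound $n/r$ of Kurihara and Okuda for $t=1$~\cite{ko}. On spheres, Dillon~\cite{dillon} showed that the classical lower bound has the right order at every fixed strength once negative weights are allowed.

We study the corresponding problem for Grassmannians: \emph{how many nodes does a cubature formula of fixed strength need, and when does the absolute bound have the right order?}

The answer involves matrix multiplication. The moments of $\mu$ are combinations of products of traces, and Chiantini, Hauenstein, Ikenmeyer, Landsberg, and Ottaviani~\cite{chilo} showed, by block restriction and polarization, that the Waring rank of $\tr(A^3)$ has the exponent of matrix multiplication. OpenAI recently determined the square and rectangular exponents~\cite{rect}, and Wang, Cao, Li, and Gao~\cite{wclg} determined the rank exponent of $\tr(A_1\cdots A_t)$ for odd $t$. A cubature formula is more constrained than a tensor decomposition, since its matrices must have rank $r$ and must be orthogonal projections. We show that the first constraint changes the exponent below an explicit threshold, and that the second costs nothing further.

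\subsection{Overview of main results}

Throughout, $t$ is fixed and implied constants depend only on $t$, and on $\varepsilon$ where indicated. For odd $t\ge3$ put
\[
\beta=\frac1{4(t-2)},\qquad \Phi_t(n,r)=\max\Bigl\{\frac{n^t}{r},\ n^{t-1+\beta}\Bigr\}.
\]

\paragraph{1. All strengths and all ranks.}
Our main result determines the exponent in every case.

\begin{theorem}[Minimal cubature on Grassmannians]\label{thm:main}
Fix $t\ge2$ and $\varepsilon>0$. For all sufficiently large $n$ and all $1\le r\le n/2$:
\begin{enumerate}
\item[{\rm (i)}] if $t$ is even, then $N_t(r,n)=\Theta(n^t)$;
\item[{\rm (ii)}] if $t$ is odd and $r<n/2$, then
$\Omega\bigl(\Phi_t(n,r)\bigr)\le N_t(r,n)\le O_\varepsilon\bigl(n^\varepsilon\Phi_t(n,r)\bigr)$;
\item[{\rm (iii)}] if $t$ is odd and $r=n/2$, then $N_t(r,n)=\Theta(n^{t-1})$.
\end{enumerate}
\end{theorem}

For example, at strength five and rank $r=n^{\alpha+o(1)}<n/2$, the exponent is $5-\alpha$ up to $\alpha=11/12$ and equals $49/12$ from there on. It remains $49/12$ at $r=n/2-1$ and falls to $4$ at $r=n/2$. The lower bounds hold for positive and equal weights as well. We do not prove matching upper bounds under those restrictions.

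\paragraph{2. Decompositions with coefficient matrices of bounded rank.}
For odd $t\ge3$, write the trace of a product of $t$ matrices of size $n$ as
\[
\tr(A_1\cdots A_t)=\sum_{j=1}^N\prod_{a=1}^t\tr(C_{j,a}A_a),\qquad \operatorname{rank}C_{j,a}\le\rho .
\]
The least possible $N$ is $n^{o(1)}\Phi_t(n,\rho)$ (Theorem~\ref{thm:tradeoff}). Thus the elementary bound $N\ge n^t/\rho$ is sharp until it meets the unrestricted tensor rank. By spectral duality, this reduces to an inequality for odd polygons whose consecutive edges need not meet (Theorem~\ref{thm:broken}).

\paragraph{3. Mixed states.}
Czartowski, Goyeneche, Grassl, and \.Zyczkowski~\cite{cggz} introduced designs for the Hilbert--Schmidt measure on density matrices. We determine the exponent of real-weight cubature for this measure and for the induced measures on states of lower rank (Theorem~\ref{thm:mixed}). In particular, a mixed-state design of odd strength $t\ge3$ has $\Omega(n^{t-1+\beta})$ elements.

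\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the results on tensors that we use. Section~\ref{sec:broken} proves the polygon inequality and the tradeoff. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds of Theorem~\ref{thm:main}. Section~\ref{sec:mixed} treats density matrices, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries: Permutation Tensors and Spectral Distances}
\label{sec:prelim}

\subsection{Permutation tensors and bounded-rank decompositions}

Let $E_{ij}$ denote the matrix units. For $\pi\in S_t$ define
\[
T_\pi(k)=\sum_{i_1,\dots,i_t\in[k]}\ \bigotimes_{a=1}^tE_{i_a,i_{\pi(a)}}\ \in\ (\C^{k\times k})^{\otimes t}.
\]
Each of the $t$ factors has a \emph{row leg} and a \emph{column leg}. The tensor consists of $t$ \emph{edges}, that is, shared indices: one joins the column leg of factor $a$ to the row leg of factor $\pi(a)$. When $\pi$ is a $t$-cycle, $T_\pi(k)$ is the coefficient tensor of the trace of a product of $t$ matrices.

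For an integer $\rho\ge1$, let $\rk_\rho(T)$ be the least number of terms in an expansion $T=\sum_jA_{j,1}\otimes\dots\otimes A_{j,t}$ in which every matrix has rank at most $\rho$. Multiplying a factor on the left and right by fixed matrices cannot increase $\rk_\rho$, so $\rk_\rho(T_\pi(k))$ is nondecreasing in $k$. The defining sum and Kronecker products give
\begin{equation}\label{eq:kron}
\rk_1(T_\pi(k))\le k^t,\qquad
\rk_{\rho\rho'}(T_\pi(kk'))\le\rk_\rho(T_\pi(k))\,\rk_{\rho'}(T_\pi(k')).
\end{equation}

We also place matrices $Z_1,\dots,Z_t\in\C^{n\times n}$ on the edges:
\[
T_\pi[Z_1,\dots,Z_t]=\sum_{i,j\in[n]^t}\ \prod_{a=1}^t(Z_a)_{i_aj_a}\ \bigotimes_{a=1}^tE_{i_a,j_{\pi(a)}}.
\]
This expression is multilinear in the $Z_a$. If $Z_a=V_aW_a$ with $V_a\in\C^{n\times k}$ and $W_a\in\C^{k\times n}$, it is the image of $T_\pi(k)$ under the maps
\begin{equation}\label{eq:edge}
A\longmapsto V_aAW_{\pi(a)}\qquad\text{on factor }a.
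\end{equation}

\subsection{Matrix multiplication and the asymptotic spectrum}

The lower bound $n^{t-1+\beta}$ rests on the following case of OpenAI's rectangular exponent theorem~\cite{rect}; see~\cite[Section~2.2]{wclg} for this finite form.

\begin{theorem}[Rectangular matrix multiplication]\label{thm:rect}
For integers $h\ge1$ and $k\ge2$, the matrix multiplication tensor of dimensions $(k^h,k,k)$ has rank at least $k^{h+1+1/(4h)}$ over $\C$.
\end{theorem}

For the upper bound, consider complex tensors whose legs are indexed by a finite set $\mathcal V$. Write $S\le T$ if $S$ is obtained from $T$ by a linear map on each leg, $\boxtimes$ for the legwise Kronecker product, and $\langle N\rangle$ for the diagonal tensor of size $N$. A \emph{spectral point} is a nonnegative function $\phi$ on these tensors that is monotone, additive under direct sums, multiplicative under $\boxtimes$, and satisfies $\phi(\langle N\rangle)=N$.

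\begin{theorem}[Strassen~\cite{strassen}]\label{thm:duality}
If $\phi(S)\le\phi(T)$ for every spectral point $\phi$, then $S^{\boxtimes j}\le\langle 2^{o(j)}\rangle\boxtimes T^{\boxtimes j}$ as $j\to\infty$.
\end{theorem}

Let $I_{xy}(k)$ be the identity tensor of size $k$ on legs $x,y$, with one-dimensional spaces on the other legs. For a spectral point $\phi$, set $d(x,y)=\log_2\phi(I_{xy}(2))$ and $d(x,x)=0$. Then $d$ is a pseudometric on $\mathcal V$, and
\begin{align}
d(p,x)\,d(y,q)&\le d(p,y)\,d(x,q)+d(p,q)\,d(x,y)
&&(p,q,x,y\in\mathcal V),\label{eq:ptolemy}\\
\sum_{\{x,y\}}m_xm_y\,d(x,y)&\le\frac14\Bigl(\sum_xm_x\Bigr)^2
&&(m_x\ge0).\label{eq:mass}
\end{align}
Ptolemy's inequality~\eqref{eq:ptolemy} follows from OpenAI's theorem that $d$ embeds in a $\mathrm{CAT}(0)$ space~\cite{geom}, together with~\cite{fls}. The mass inequality~\eqref{eq:mass} is due to Zhou~\cite{zhou}. Both are recorded in~\cite[Section~2.3]{wclg}. As there, we call a pseudometric on a finite set satisfying both a \emph{Ptolemy--Zhou pseudometric}. Its diameter is at most $1$ by~\eqref{eq:mass}.

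We need two inequalities for closed polygons.

\begin{proposition}[Wang--Cao--Li--Gao {\cite[Section~5.1]{wclg}}]\label{prop:wclg}
Let $d$ be a pseudometric on a finite set satisfying~\eqref{eq:ptolemy}, with diameter $D=d(p,q)$. Let $x_0,\dots,x_{2k}$ be a cyclic list with $k\ge1$ and perimeter $Y=\sum_id(x_i,x_{i+1})$. Then
\[
\sum_{i<j}d(x_i,x_j)\ge kY-k(k-1)D,\qquad
\sum_i\bigl(d(p,x_i)+d(q,x_i)\bigr)\ge Y+D.
\]
\end{proposition}

\section{Broken Odd Polygons and the Bounded-Rank Tradeoff}
\label{sec:broken}

In this section $t\ge3$ is odd, so $0<\beta\le1/4$.

\subsection{An inequality for broken polygons}

A \emph{broken $m$-gon} is a cyclic list of pairs of points $(x_i,y_i)$, $i\in\mathbb Z/m\mathbb Z$. Its \emph{length} and \emph{total gap} are
\[
Y=\sum_id(y_i,x_{i+1}),\qquad G=\sum_id(x_i,y_i).
\]
Closing the gaps by the triangle inequality gives the following estimate with $G$ in place of $(1-\beta)G$. The smaller coefficient is what locates the rank threshold.

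\begin{theorem}[Broken odd polygons]\label{thm:broken}
In a Ptolemy--Zhou pseudometric space of diameter $D$, every broken $m$-gon with $m\le t$ odd satisfies
\begin{equation}\label{eq:broken}
Y+(t-m)D\le t-1+\beta+(1-\beta)G.
\end{equation}
\end{theorem}

\begin{proof}
If $m=1$, then $Y=G\le1$ and~\eqref{eq:broken} follows from $D\le1$. Let $m=2k+1\ge3$, write $D=1-u^2$ with $u\ge0$, and call $\delta=mD-Y\ge0$ the \emph{deficit}. We must prove
\begin{equation}\label{eq:goal}
\delta+tu^2+(1-\beta)G\ge1-\beta.
\end{equation}

\emph{Step 1: The deficit of a closed polygon.}
We recall the mass test of~\cite[Section~6.1]{wclg}. Suppose that $x_i=y_i$ for all $i$, and let $K\ge t-2\ge k$. Put mass $1$ at each vertex and a further mass $K-k$ at each end of a diameter. Proposition~\ref{prop:wclg} and~\eqref{eq:mass} give
\[
K\bigl(Y+(K-m+2)D\bigr)\le\frac{(2K+1)^2}{4},
\qquad\text{that is,}\qquad
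\delta\ge1-(K+2)u^2-\frac1{4K}.
\]
Take $K=\max\{t-2,1/(2u)\}$, letting $K\to\infty$ if $u=0$. Every closed $m$-gon then has deficit at least
\[
c=\begin{cases}1-u-2u^2,&u\le2\beta,\\ 1-\beta-tu^2,&u\ge2\beta.\end{cases}
\]
In both cases $1-\beta-tu^2\le c\le D$, because $u-(t-2)u^2\le\beta$.

Return to the given broken polygon. If $\delta\ge c$, then~\eqref{eq:goal} holds. We may therefore assume $0\le\delta<c\le D$.

\emph{Step 2: Closing the gaps.}
Fix $i$, and put $p=y_{i-1}$, $q=x_{i+1}$, and
\[
a=d(p,x_i),\quad b=d(y_i,q),\quad a'=d(p,y_i),\quad b'=d(x_i,q),\quad g=d(x_i,y_i).
\]
Replacing $x_i$ by $y_i$ changes the deficit by $a-a'$, and replacing $y_i$ by $x_i$ changes it by $b-b'$. Either operation closes the $i$th gap and leaves the other gaps unchanged. Choose the better one, so that the current deficit $\delta_1$ becomes $\delta_2=\delta_1+\min\{a-a',b-b'\}$. We claim that
\begin{equation}\label{eq:close}
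\eta:=\pos{c-\delta_1}-\pos{c-\delta_2}\le\frac{Dg}{2D-c},
\end{equation}
where $\pos{z}=\max\{z,0\}$. Assume $\eta>0$. Then $\eta\le\delta_2-\delta_1$ and $\delta_1+\eta\le c$. Hence $0\le a'\le a-\eta$ and $0\le b'\le b-\eta$, and~\eqref{eq:ptolemy} gives
\[
ab\le(a-\eta)(b-\eta)+Dg,\qquad\text{so}\qquad \eta(a+b-\eta)\le Dg.
\]
The numbers $a,b$ are the lengths of two different edges, so $a+b\ge2D-\delta_1$. Thus $a+b-\eta\ge2D-c$, which proves~\eqref{eq:close}.

Close all gaps in turn. The final deficit is at least $c$ by Step~1, so summing~\eqref{eq:close} yields
\begin{equation}\label{eq:gap}
G\ge(c-\delta)\Bigl(2-\frac cD\Bigr).
\end{equation}

\emph{Step 3: The two endpoints.}
Substituting~\eqref{eq:gap} into the left side of~\eqref{eq:goal} gives an affine function of $\delta\in[0,c]$. At $\delta=c$ it is at least $1-\beta$. It remains to check $\delta=0$:
\begin{equation}\label{eq:end}
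tu^2+(1-\beta)\,c\Bigl(2-\frac cD\Bigr)\ge1-\beta.
\end{equation}
If $u\le2\beta$, then $D-c=u(1+u)$ and
\[
c\Bigl(2-\frac cD\Bigr)=D-\frac{(D-c)^2}{D}=1-\frac{2u^2}{1-u}.
\]
So~\eqref{eq:end} follows from $t(1-u)\ge3(1-2\beta)\ge2(1-\beta)$.

If $u\ge2\beta$, then $tu^2=1-\beta-c$, and~\eqref{eq:end} reduces to $(1-\beta)(2-c/D)\ge1$. Here
\[
1-\frac cD=\frac{\beta+(t-1)u^2}{1-u^2}\ge\beta+4(t-2)\beta^2=2\beta,
\]
and $(1-\beta)(1+2\beta)\ge1$. This completes the proof.
\end{proof}

\subsection{The exact tradeoff}

\begin{theorem}[Length versus matrix rank]\label{thm:tradeoff}
Let $t\ge3$ be odd, $\pi\in S_t$, and $\varepsilon>0$. For all integers $k,\rho\ge1$,
\[
\rk_\rho(T_\pi(k))\le O_\varepsilon\bigl(k^\varepsilon\,\Phi_t(k,\rho)\bigr).
\]
If $\pi$ has no fixed point and exactly one odd cycle, then also $\rk_\rho(T_\pi(k))\ge\Phi_t(k,\rho)$.
\end{theorem}

\begin{proof}
\emph{Step 1: The upper bound at the threshold.}
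Regard the row legs $x_a$ and column legs $y_a$ as $2t$ separate legs, and let $d$ come from a spectral point. Since $t$ is odd, $\pi$ has a cycle of odd length $m$, and the legs along it form a broken $m$-gon. Each of the other $t-m$ edges has length at most $D$. Theorem~\ref{thm:broken} gives
\begin{equation}\label{eq:signed}
\sum_ad(y_a,x_{\pi(a)})\le t-1+\beta+(1-\beta)\sum_ad(x_a,y_a).
\end{equation}
Put $b=2^{4(t-2)}$, so that $b^{1-\beta}$ and $b^{t-1+\beta}$ are powers of two. By~\eqref{eq:signed}, the hypothesis of Theorem~\ref{thm:duality} holds for
\[
S=T_\pi(b),\qquad T=\langle b^{t-1+\beta}\rangle\boxtimes I_{x_1y_1}(b^{1-\beta})\boxtimes\dots\boxtimes I_{x_ty_t}(b^{1-\beta}).
\]
A tensor $\langle N\rangle\boxtimes I_{x_1y_1}(\rho)\boxtimes\dots\boxtimes I_{x_ty_t}(\rho)$ is a sum of $N$ products of $t$ matrices of rank $\rho$. Linear maps on individual legs act on these matrices by left and right multiplication. Therefore, for every power $k_1$ of $b$,
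\begin{equation}\label{eq:threshold}
\rk_{k_1^{1-\beta}}(T_\pi(k_1))\le O_\varepsilon\bigl(k_1^{t-1+\beta+\varepsilon}\bigr).
\end{equation}

\emph{Step 2: Arbitrary $k$ and $\rho$.}
Let $k_1\ge1$ be the largest power of $b$ not exceeding $\min\{k,\rho^{1/(1-\beta)}\}$. By~\eqref{eq:kron} and~\eqref{eq:threshold},
\[
\rk_\rho(T_\pi(k))\le\lceil k/k_1\rceil^t\,O_\varepsilon\bigl(k_1^{t-1+\beta+\varepsilon}\bigr)
=O_\varepsilon\Bigl(\frac{k^{t+\varepsilon}}{k_1^{1-\beta}}\Bigr)
=O_\varepsilon\bigl(k^\varepsilon\Phi_t(k,\rho)\bigr).
\]

\emph{Step 3: The lower bounds.}
We may assume $k\ge2$. Choose a factor $z$ on the odd cycle. The other factors can be split into two sides so that each of the $t-2$ edges not meeting $z$ crosses between the sides. The two neighbors of $z$ then lie on opposite sides. As in~\cite{wclg}, grouping each side into one factor produces the matrix multiplication tensor of dimensions $(k^{t-2},k,k)$. Theorem~\ref{thm:rect} gives $\rk_\rho(T_\pi(k))\ge k^{t-1+\beta}$.

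Next assign each leg of $z$ to the side opposite its neighbor. All $t$ edges now cross, so the resulting matrix has rank $k^t$. Only the factor $z$ is split, and hence each term of a decomposition has rank at most $\rho$ across this cut. Thus $\rk_\rho(T_\pi(k))\ge k^t/\rho$.
\end{proof}

\section{Moment Tensors and Lower Bounds}
\label{sec:lower}

Write $\#\pi$ for the number of cycles of $\pi$, and $|\pi|=t-\#\pi$. For $n\ge t$, the Weingarten formula~\cite{cs} gives
\begin{equation}\label{eq:moment}
\int P^{\otimes t}\,d\mu=\sum_{\pi\in S_t}c_\pi T_\pi(n),\qquad
c_\pi=\sum_{\sigma\in S_t}r^{\#\sigma}\Wg(\sigma^{-1}\pi,n).
\end{equation}
Moreover $\Wg(\tau,n)=n^{-t-|\tau|}(M(\tau)+O(n^{-2}))$, where $M$ is multiplicative over cycles and takes the values $1,-1,2$ on cycles of lengths $1,2,3$.

\begin{lemma}[A nonzero coefficient]\label{lem:coefficient}
Let $n$ be sufficiently large and $1\le r\le n/2$. If all cycles of $\pi$ have length two, then $c_\pi\ne0$. If one has length three and the others have length two, then $c_\pi\ne0$ whenever $r<n/2$.
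\end{lemma}

\begin{proof}
Put $\theta=r/n$. We have
\[
n^tr^{-\#\pi}c_\pi=\sum_\sigma r^{\#\sigma-\#\pi}\,n^{-|\sigma^{-1}\pi|}\bigl(M(\sigma^{-1}\pi)+O(n^{-2})\bigr).
\]
The integer $\#\sigma-\#\pi$ is at most $|\sigma^{-1}\pi|$ and has the same parity. If the inequality is strict, the term is $O(n^{-2})$ when $\#\sigma\ge\#\pi$, and $O(1/(rn))$ otherwise. Equality means $|\sigma|+|\sigma^{-1}\pi|=|\pi|$. In that case $\sigma$ preserves the set of points of each cycle of $\pi$, and the sum of the leading terms factors over these cycles. A two-cycle contributes $1-\theta$, and a three-cycle contributes $1-3\theta+2\theta^2$. Up to an error $O(1/(rn))$, the sum is therefore
\[
(1-\theta)^{t/2}\qquad\text{or}\qquad(1-\theta)^{(t-1)/2}(1-2\theta),
\]
respectively. The first expression is bounded away from zero, and so is the second when $\theta\le1/4$. When $1/4<\theta<1/2$, the second is $\Omega(1/n)$ and the error is $O(n^{-2})$.
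\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
A formula with $N$ nodes writes the tensor~\eqref{eq:moment} as $\sum_jw_jP_j^{\otimes t}$. Choose $\pi$ as in Lemma~\ref{lem:coefficient} and disjoint sets $B_1,\dots,B_t\subseteq[n]$ of size $k=\lfloor n/t\rfloor$. Restrict factor $a$ to the rows in $B_a$ and the columns in $B_{\pi(a)}$. This sends $T_\pi(n)$ to $T_\pi(k)$ and every other $T_\sigma(n)$ to zero. Hence
\begin{equation}\label{eq:lower}
N\ge\rk_r(T_\pi(k)).
\end{equation}
For even $t$, separating the two factors of each two-cycle gives a matrix of rank $k^t$, which proves the bound in~(i). The bound in~(ii) follows from Theorem~\ref{thm:tradeoff}. The bound in~(iii) follows from~(i) at strength $t-1$.
\end{proof}

\section{From Tensor Decompositions to Orthogonal Projections}
\label{sec:upper}

Define the \emph{cost} of a linear functional on $\Pol_t$ as the least number of evaluations at points of $\Gr(r,n)$ of which it is a complex linear combination. The cost is infinite if there is no such combination. Integration against $\mu$ has finite cost, since it annihilates every polynomial vanishing on $\Gr(r,n)$. Its cost is exactly $N_t(r,n)$: the restriction of $\Pol_t$ to Hermitian matrices is closed under conjugation, so complex weights may be replaced by their real parts.

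Because of the equation $P^2=P$, a typical term of a tensor decomposition has infinite cost. We identify two kinds of inexpensive functionals and write the integral as a sum of them.

\subsection{Square-zero matrices}

\begin{lemma}[Oblique projections]\label{lem:oblique}
Let $r\le n/2$. Evaluation at any idempotent $Q\in\C^{n\times n}$ of rank $r$ has cost $O(1)$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto the image of $Q$. Then $Q=P+Z$ with $Z=PZ(I-P)$. Choose $s\ge\|Z\|/2$. Each singular value of $Z$ can be written as $s(e^{i\vartheta}+e^{-i\vartheta})$. Since $r\le n-r$, the singular value decomposition therefore gives
\[
Z=s(U_1+U_2),\qquad U_j=PU_j(I-P),\qquad U_jU_j^*=P.
\]
For $j=1,2$, the formula
\[
\psi_j\begin{pmatrix}a&b\\c&d\end{pmatrix}=aP+bU_j+cU_j^*+dU_j^*U_j+(I-P-U_j^*U_j)
\]
defines a representation of $SL_2(\C)$ that is unitary on $SU(2)$. For $f\in\Pol_t$, set
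\[
\widehat f(g_1,g_2)=f(hPh^{-1}),\qquad h=\psi_1(g_1)\psi_2(g_2).
\]
This is a polynomial function of degree at most $4t$ on $SL_2(\C)^2$. Such functions form a space of dimension $O(1)$, and $SU(2)^2$ is Zariski dense. Evaluation at any point of $SL_2(\C)^2$ is thus a combination of $O(1)$ evaluations on $SU(2)^2$, where $hPh^{-1}\in\Gr(r,n)$. At $g_1=g_2=\bigl(\begin{smallmatrix}1&-s\\0&1\end{smallmatrix}\bigr)$ we have $h=I-Z$ and $hPh^{-1}=Q$.
\end{proof}

For $f\in\Pol_t$, let $f_t$ be its homogeneous part of degree $t$. For $T\in(\C^{n\times n})^{\otimes t}$, let $\lambda_T(f)$ be the value on $T$ of the symmetric $t$-linear form whose diagonal is $f_t$.

\begin{lemma}[Mutually annihilating edges]\label{lem:nilpotent}
Let $t\le r\le n/2$. Suppose that $Z_1,\dots,Z_t$ have rank at most $k$ and that $Z_aZ_b=0$ for all $a,b$, including $a=b$. Then, for $T=T_\pi[Z_1,\dots,Z_t]$, the functional $\lambda_T$ has cost $O\bigl(\rk_{\lfloor r/t\rfloor}(T_\pi(k))\bigr)$.
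\end{lemma}

\begin{proof}
Take rank factorizations $Z_a=V_aW_a$ and pad them with zeros to inner dimension $k$. Then $W_aV_b=0$ for all $a,b$. Applying~\eqref{eq:edge} to a shortest decomposition expresses $T$ as a sum of $\rk_{\lfloor r/t\rfloor}(T_\pi(k))$ terms $A_1\otimes\dots\otimes A_t$. In each term the matrices have rank at most $r/t$ and satisfy $A_aA_b=0$ for all $a,b$.

By polarization, the functional attached to such a term is a combination of the $2^t$ functionals $f\mapsto f_t(Z)$ with $Z=\sum_{a\in J}A_a$ and $J\subseteq[t]$. Here $Z^2=0$ and $\operatorname{rank}Z\le r\le n-r$. Choose an $r$-dimensional subspace between the image and the kernel of $Z$, and let $P$ be the orthogonal projection onto it. Then $P+zZ$ is an idempotent of rank $r$ for every $z\in\C$, and $f_t(Z)$ is the coefficient of $z^t$ in $f(P+zZ)$. Interpolate at $t+1$ values of $z$ and apply Lemma~\ref{lem:oblique}.
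\end{proof}

\subsection{Sparse functionals}

Let $P_0=\operatorname{diag}(I_r,0)$. We use the basis of $\Pol_t$ formed by the monomials in the entries of $X=P-P_0$. The \emph{color} of an index $i\in[n]$ is $+$ if $i\le r$ and $-$ otherwise.

We need the shift theorem from representation stability. Let $\FI$ be the category of finite sets and injections. An $\FI^m$-module is a functor from $\FI^m$ to complex vector spaces. Its $s$-fold \emph{shift} is obtained by adjoining $s$ fixed elements to each of the $m$ sets.

\begin{theorem}[Nagpal~\cite{nagpal} for $m=1$; Li and Yu~\cite{liyu}]\label{thm:shift}
Every sufficiently large shift of a finitely generated $\FI^m$-module over $\C$ is projective.
\end{theorem}

The cited results give a finite filtration by induced modules. In characteristic zero these are projective, so the filtration splits.

\begin{lemma}[Sparse functionals]\label{lem:sparse}
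Let $n$ be sufficiently large and $1\le r\le n/2$. A functional of finite cost that is nonzero on at most $M$ monomials in $X$ has cost $O(M)$.
\end{lemma}

\begin{proof}
For a pair of finite sets $S=(S_+,S_-)$, let $F(S)$ be the dual of the space of polynomials of degree at most $t$ in variables $X_{ij}$, $i,j\in S_+\sqcup S_-$. It has a basis $(e_\gamma)$ dual to the monomials $\gamma$. Injections act by relabeling this basis, which makes $F$ an $\FI^2$-module. It is finitely generated because a monomial involves at most $2t$ indices.

Let $P_S$ be the coordinate projection of $\C^{S_+\sqcup S_-}$ onto $\C^{S_+}$. Let $K(S)\subseteq F(S)$ be the span of the evaluations at $X=P-P_S$, where $P$ ranges over the orthogonal projections of rank $|S_+|$. Under an injection, evaluation at $X$ becomes evaluation at the extension of $X$ by zeros. This corresponds to extending $P$ diagonally, by ones on new indices of color $+$ and zeros on new indices of color $-$. Hence $K$ is a submodule of $F$.

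By Theorem~\ref{thm:shift}, the $s$-fold shift of $F/K$ is projective for some $s=s(t)$. Consequently there is a retraction $\Pi$ from the shift of $F$ onto the shift of $K$ that commutes with injections.

Suppose $r\ge s$, and designate $s$ indices of each color in $[n]$ as the fixed elements. Each $e_\gamma$ comes from the pair $S_\gamma$ consisting of these indices and the indices of $\gamma$. Thus $\Pi e_\gamma$ comes from $K(S_\gamma)$. Since $S_\gamma$ has at most $2s+2t$ elements, $K(S_\gamma)$ is spanned by $O(1)$ evaluations, and $\Pi e_\gamma$ has cost $O(1)$. A functional $\lambda$ of finite cost belongs to $K$, so
\[
\lambda=\Pi\lambda=\sum_\gamma\lambda(\gamma)\,\Pi e_\gamma
\]
has cost $O(M)$.

For each of the finitely many $r<s$, keep $S_+=[r]$ fixed and apply the same argument to the resulting $\FI$-module in $S_-$. This requires only that $n$ be large.
\end{proof}

\subsection{Assembling the formula}

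\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
\emph{Step 1: Balanced monomials.}
Conjugation by diagonal unitary matrices preserves $\mu$ and $P_0$. Hence a monomial in $X$ integrates to zero unless it is \emph{balanced}, meaning that each index occurs equally often as a row and as a column. A balanced monomial of degree $j$ has the form $\prod_{a\le j}X_{i_a,i_{\pi(a)}}$ with $\pi\in S_j$, so there are at most $j!\,n^j$ of them. Lemma~\ref{lem:sparse} gives $N_t(r,n)=O(n^t)$. This proves~(i), and also~(ii) when $r<t$.

For~(iii), take a formula of strength $t-1$ and average it with its image under $P\mapsto I-P$. Both the new formula and $\mu$ annihilate the odd polynomials in $P-I/2$, so the new formula has strength $t$.

From now on, $t$ is odd and $r\ge t$.

\emph{Step 2: Removing the monomials with $t$ free indices.}
Fix distinct indices $s_1,\dots,s_t$, and call the other indices \emph{free}. Let $\mathcal I$ be the set of $t$-tuples of distinct free indices. Call the monomials $\prod_aX_{i_a,i_{\pi(a)}}$ with $i\in\mathcal I$ and $\pi\in S_t$ \emph{generic}. Only $O(n^{t-1})$ balanced monomials of degree at most $t$ are not generic.

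Let $\kappa(\pi,i)$ be the integral of the generic monomial attached to $(\pi,i)$. By invariance under color-preserving permutations, it depends only on $\pi$ and the colors of $i_1,\dots,i_t$. Define
\begin{equation}\label{eq:theta}
\Xi=\sum_{\pi\in S_t}\sum_{i\in\mathcal I}\kappa(\pi,i)\,
T_\pi\bigl[E_{i_1i_1}-E_{s_1s_1},\dots,E_{i_ti_t}-E_{s_ts_t}\bigr].
\end{equation}
Expanding by multilinearity gives tensors $\bigotimes_aE_{j_a,j_{\pi(a)}}$ with distinct indices $j_a\in\{i_a,s_a\}$. The functional attached to such a tensor equals $1/t!$ on $\prod_aX_{j_a,j_{\pi(a)}}$ and vanishes on every other monomial. Each generic monomial arises from exactly $t!$ pairs $(\pi,i)$, one for each ordering of its indices. Thus $\lambda_\Xi$ agrees with the integral on generic monomials and vanishes on unbalanced ones. The difference
\begin{equation}\label{eq:remainder}
f\longmapsto\int f\,d\mu-\lambda_\Xi(f)
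\end{equation}
is therefore nonzero on only $O(n^{t-1})$ monomials.

\emph{Step 3: Partition into boxes.}
Label the free indices by distinct binary strings of length $L=\lceil\log_2n\rceil+1$ whose first bit records the color. The \emph{level} of $i\in\mathcal I$ is the least $\ell\ge1$ for which the $t$ prefixes of length $\ell$ are distinct. The tuples of level $\ell$ with given prefixes form a box $B_1\times\dots\times B_t$. Its sides are pairwise disjoint, each has a single color, and each has at most $k_\ell=2^{L-\ell}$ elements. Two of the prefixes agree in their first $\ell-1$ bits, so the number of boxes of level $\ell$ is
\[
O(2^{\ell(t-1)})=O\bigl((n/k_\ell)^{t-1}\bigr).
\]

For fixed $\pi$, the coefficient $\kappa(\pi,i)$ is constant on a box. The contribution of the box to~\eqref{eq:theta} is thus a multiple of $T_\pi[Z_1,\dots,Z_t]$, where
\[
Z_a=\sum_{i\in B_a}E_{ii}-|B_a|\,E_{s_as_a}.
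\]
These matrices have trace zero and are supported on the disjoint index sets $B_a\cup\{s_a\}$. By a theorem of Wang and Wu~\cite{wangwu}, every complex matrix of trace zero is a sum of four matrices of square zero. Apply this on each index set. It splits the contribution into $4^t$ tensors whose edge matrices annihilate one another and have rank at most $(k_\ell+1)/2\le k_\ell$.

\emph{Step 4: Counting the nodes.}
By Lemma~\ref{lem:nilpotent} and Theorem~\ref{thm:tradeoff}, the cost of $\lambda_\Xi$ is
\[
O_\varepsilon\Bigl(\sum_{\ell=1}^L(n/k_\ell)^{t-1}k_\ell^\varepsilon\,\Phi_t(k_\ell,r)\Bigr)
=O_\varepsilon\Bigl(n^{t-1}\sum_{\ell=1}^Lk_\ell^\varepsilon\max\Bigl\{\frac{k_\ell}{r},k_\ell^\beta\Bigr\}\Bigr)
=O_\varepsilon\bigl(n^\varepsilon\Phi_t(n,r)\bigr).
\]
In particular,~\eqref{eq:remainder} has finite cost. Lemma~\ref{lem:sparse} bounds that cost by $O(n^{t-1})$. Adding the two costs proves~(ii).
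\end{proof}

\section{Cubature for Random Density Matrices}
\label{sec:mixed}

For $1\le r\le n$, the \emph{induced measure} $\nu_{n,r}$ of \.Zyczkowski and Sommers~\cite{zs} is the law of $\Lambda=\Psi\Psi^*$, where $\Psi$ is uniform on the unit sphere of $\C^{n\times r}$. For $r=n$ it is the Hilbert--Schmidt measure. Let $N_t^{\mathrm{mix}}(r,n)$ be the least size of a real-weight cubature formula of strength $t$ for $\nu_{n,r}$ whose nodes are density matrices of rank at most $r$.

\begin{theorem}[Mixed states]\label{thm:mixed}
Fix $t\ge2$ and $\varepsilon>0$. Uniformly in $1\le r\le n$, we have $N_t^{\mathrm{mix}}(r,n)=\Theta(n^t)$ for even $t$, and
\[
\Omega\bigl(\Phi_t(n,r)\bigr)\le N_t^{\mathrm{mix}}(r,n)\le O_\varepsilon\bigl(n^\varepsilon\Phi_t(n,r)\bigr)\qquad\text{for odd }t.
\]
\end{theorem}

\begin{proof}
Since $\tr\Lambda=1$, a formula has strength $t$ exactly when it reproduces the $t$th moment. The standard moments of a uniform unit vector give
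\begin{equation}\label{eq:mixed}
\int\Lambda^{\otimes t}\,d\nu_{n,r}=\frac{\sum_{\pi\in S_t}r^{\#\pi}\,T_\pi(n)}{nr(nr+1)\cdots(nr+t-1)}.
\end{equation}
All coefficients are nonzero, so the argument for~\eqref{eq:lower} proves the lower bounds.

Suppose $r\ge2t$, and put $\rho=\lfloor r/(2t)\rfloor$. Decompose each $T_\pi(n)$ with matrices of rank at most $\rho$, then symmetrize and polarize. This writes~\eqref{eq:mixed} as a combination of $O\bigl(\max_\pi\rk_\rho(T_\pi(n))\bigr)$ tensors $A^{\otimes t}$ with $\operatorname{rank}A\le r/2$. Write
\[
A=H_1-H_2+iH_3-iH_4,
\]
where the $H_j$ are positive semidefinite and supported on $\operatorname{im}A+\operatorname{im}A^*$, a space of dimension at most $r$. Interpolation expresses $A^{\otimes t}$ through the tensors $(\sum_jz_jH_j)^{\otimes t}$ with $z\in[t+1]^4$. Each nonzero matrix $\sum_jz_jH_j$ is a positive multiple of an admissible node. Taking real parts of the weights and using~\eqref{eq:kron} or Theorem~\ref{thm:tradeoff} gives the upper bounds.

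If $r<2t$, it suffices to find $O(n^t)$ nodes. The entries of $\Lambda^{\otimes t}$ are forms of degree $2t$ in the $2nr$ real coordinates of $\Psi$. Only the $O(n^t)$ monomials with all exponents even have nonzero integral over the sphere. By polarization and homogeneity, the coefficient of each of them is a combination of $O(1)$ values on the sphere. The images of these points under $\Psi\mapsto\Psi\Psi^*$ are the required nodes.
\end{proof}

\section{Positive Weights and Open Problems}
\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:mixed} settle the exponent for real weights. For weighted and unweighted designs they give only lower bounds. Our construction introduces signs through polarization and interpolation, and spectral duality gives no control over the size of the coefficients. We do not know whether requiring positive weights increases the exponent.

At odd strength, a factor $n^{o(1)}$ still separates the bounds. It enters only through Theorem~\ref{thm:duality}, so a sharper form of~\eqref{eq:threshold} would give correspondingly smaller cubature formulas.

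\end{document}
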